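\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\diamond$\bigskip}

\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\Hom{\mathop{\sf Hom}\nolimits}
\def\Aut{\mathop{\sf Aut}\nolimits}
\def\HH{\mathrm{HH}}

\begin{document}
\sf

\title{Maximal trees, coverings of Schurian categories\\ and the Hurewicz isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C$ be a connected Schurian category over a field $k$. Cibils, Redondo and Solotar have shown that the intrinsic fundamental group of $\C$ is the fundamental group of an associated CW-complex, and that its additive characters compute the first Hochschild-Mitchell cohomology of $\C$. We give a short proof of both results. Coverings, gradings and derivations of $\C$ are all described by cocycles, and each result follows from putting a cocycle in normal form along a maximal tree.
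\end{abstract}

\section{\sf Introduction}

This paper is about Schurian categories, namely small $k$-linear categories whose spaces of morphisms have dimension at most one. No hypothesis is made on the field $k$, on the number of objects, or on the existence of a presentation.

Recall that the intrinsic fundamental group $\pi_1(\C,c_0)$ of a linear category is defined in \cite{CRS1} as the automorphism group of the fibre functor on Galois coverings. In \cite{CRS3}, C.~Cibils, M.J.~Redondo and A.~Solotar attach a CW-complex $CW(\C)$ to a connected Schurian category $\C$. Writing $G=\pi_1(CW(\C),c_0)$, their main result is that $\C$ has a universal covering and a universal grading with group $G$, that
\[\pi_1(\C,c_0)\cong G,\]
and that the Hurewicz morphism $\Hom(G,k^+)\to\HH^1(\C)$ is an isomorphism. It extends the work of J.C.~Bustamante \cite{bu}, who used the edge path group of a simplicial complex for certain Schurian categories with finitely many objects.

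The proof in \cite{CRS3} builds a grading by $G$ from each connected grading and each set of connector walks. Cellular approximation and an induction on the $2$-cells met by a homotopy show that it maps onto the given grading. The resulting gradings are compared through smash products. One then needs the fact that Galois coverings are smash products \cite{CM}, and the theorem of \cite{CRS1} identifying $\pi_1$ with the group of a universal covering. Injectivity and surjectivity of the Hurewicz morphism are proved separately, the latter by returning to homotopies of loops.

The same authors observe in \cite{CRS4} that the proof of the theorem just quoted from \cite{CRS1} is incomplete, since the compatibility of a certain family with all morphisms of coverings is not established. They replace it by a theory of morphisms of gradings and coherent families, which gives a universal grading for the larger class of Schurian generated categories. For the description of the group by a CW-complex they refer to \cite{CRS3}.

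We will deduce the whole result of \cite{CRS3} from one statement with a three-sentence proof, Proposition \ref{normal}: a cocycle on $\C$ with values in a groupoid is, in a unique way, a conjugate of a representation of $G$. Cocycles with values in sets and bijections describe coverings, and we read off $\pi_1(\C,c_0)$ from its definition (Theorem \ref{main}). Cocycles with values in a group are gradings (Theorem \ref{grading}). Cocycles with values in $k^+$ are derivations, and existence and uniqueness of the normal form are surjectivity and injectivity of the Hurewicz morphism (Theorem \ref{hurewicz}). The only outside result we use is the textbook presentation of the fundamental group of a $2$-complex. In particular we need no theorem on linear coverings, no smash product equivalence and no analysis of homotopies.

The ingredients are classical, and our contribution is the way they are combined. Normalization along a tree is standard for voltage assignments on graphs \cite{GT}, and Proposition \ref{normal} is a form of the description of non-abelian $H^1$ by representations of the fundamental group, see \cite{Ol}. For incidence algebras, derivations are related to additive functions in \cite{Ba}, and spanning trees are used in \cite{KT}. The unique lifting of morphisms to a covering of a Schurian category appears in \cite{PR}. That automorphisms fixing the objects are harmless in this setting is observed, for gradings, in \cite{CRS4}. The end of the proof of Theorem \ref{main} is the usual Yoneda argument of Grothendieck's Galois theory.

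\section{\sf Fundamental group}

We collect the definitions from \cite{CRS1,CRS3}. Let $\C$ be a small $k$-category, with set of objects $\C_0$ and space of morphisms ${}_y\C_x$ from $x$ to $y$. It is \textbf{Schurian} if every ${}_y\C_x$ has dimension at most one. As in \cite{CRS3}, identities are non-zero, so that ${}_x\C_x=k$.

A \textbf{walk} is a finite chain of non-zero morphisms, each one traversed forwards or backwards. Walks and paths are composed from right to left, and $w^{-1}$ denotes the reverse of $w$. A category is \textbf{connected} if any two objects are joined by a walk. From now on $\C$ is a connected Schurian category with a base object $c_0$.

A \textbf{covering} is a $k$-functor $F:\D\to\C$, surjective on objects, which induces isomorphisms
\begin{equation}\label{cov}
\bigoplus_{F(q)=y}{}_q\D_p\longrightarrow{}_y\C_{F(p)}
\qquad\text{and}\qquad
\bigoplus_{F(q)=y}{}_p\D_q\longrightarrow{}_{F(p)}\C_y
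\end{equation}
for all $p\in\D_0$ and $y\in\C_0$. A \textbf{morphism} from $F$ to a covering $F'$ is a pair of $k$-functors $(H,J)$ with $F'H=JF$, where $J$ is an automorphism of $\C$ fixing the objects. The automorphisms of $F$ of the form $(H,1)$ make up a group $\Aut_1F$.

The covering $F$ is \textbf{Galois} if $\D$ is connected and $\Aut_1F$ is transitive on some fibre. A Galois covering $F$ is \textbf{universal} if, for each Galois covering $F'$ and all objects $p,p'$ with $F(p)=F'(p')$, there is exactly one morphism $(H,1):F\to F'$ with $H(p)=p'$.

\begin{defi}
Let $\Phi$ be the functor $F\mapsto F^{-1}(c_0)$, defined on Galois coverings and all morphisms $(H,J)$ between them. The \textbf{intrinsic fundamental group} is $\pi_1(\C,c_0)=\Aut\Phi$.
\end{defi}

A \textbf{grading} $X$ by a group $\Gamma$ consists of decompositions ${}_y\C_x=\bigoplus_{s\in\Gamma}X^s{}_y\C_x$ for which degrees multiply under composition. As $\C$ is Schurian, each non-zero ${}_y\C_x$ lies in a single degree. The degree $\deg_Xw$ of a walk is the ordered product of the degrees of its morphisms, inverted for those traversed backwards. The grading is \textbf{connected} if, for all $x$ and $y$, every element of $\Gamma$ is the degree of a walk from $x$ to $y$.

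We say that $X$ is a \textbf{quotient} of a grading $Z$ if $\deg_X=\varphi\circ\deg_Z$ for a surjective group morphism $\varphi$. Given elements $b_x\in\Gamma$, the \textbf{conjugate} of $X$ by $(b_x)$ gives degree $b_y^{-1}(\deg_Xf)\,b_x$ to a non-zero $f\in{}_y\C_x$. The same formula then holds for walks from $x$ to $y$, so conjugation preserves connectedness.

\section{\sf CW-complex and cocycles}

Note that if $f\in{}_y\C_x$ and $f'\in{}_x\C_y$ satisfy $f'f\neq0$, then $ff'f$ is a non-zero multiple of $f$, hence $ff'\neq0$. The last condition below is therefore symmetric in $x$ and $y$.

\begin{defi}[\cite{CRS3}]
The complex $CW(\C)$ has set of vertices $\C_0$ and the following cells:
\begin{itemize}
\item an edge ${}_ye_x$ from $x$ to $y$ whenever $x\neq y$ and ${}_y\C_x\neq0$;
\item a $2$-cell attached along $({}_ze_x)^{-1}\,{}_ze_y\,{}_ye_x$ whenever $x,y,z$ are pairwise distinct and ${}_z\C_y\;{}_y\C_x\neq0$;
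\item one $2$-cell attached along ${}_xe_y\,{}_ye_x$ for each unordered pair of distinct objects with ${}_x\C_y\;{}_y\C_x\neq0$.
\end{itemize}
\end{defi}

A walk describes an edge path, an endomorphism of $x$ describing the constant path ${}_xe_x$. We write $[w]$ for the homotopy class of a closed walk $w$ at $c_0$. Fix a maximal tree $T$ in the $1$-skeleton, and let $t_x$ be a walk describing the reduced path in $T$ from $c_0$ to $x$. Put
\[G=\pi_1(CW(\C),c_0),\qquad {}_yg_x=[t_y^{-1}\;{}_ye_x\;t_x]\in G\quad\text{for }{}_y\C_x\neq0.\]

We use the following standard facts, which hold for any connected $2$-dimensional CW-complex, finite or not \cite[Propositions 1A.1, 1A.2 and 1.26]{H}. A maximal tree $T$, containing all the vertices, exists. The fundamental group of the $1$-skeleton is free on the loops $t_y^{-1}\,e\,t_x$, where $e:x\to y$ runs over the edges outside $T$. The fundamental group of the complex is its quotient by the normal subgroup generated by the attaching loops of the $2$-cells, each joined to the base point by a path.

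\begin{lem}\label{presentation}
The group $G$ is presented by the generators ${}_yg_x$, for ${}_y\C_x\neq0$, and the relations
\[{}_yg_x=1\ \text{ if }{}_ye_x\text{ is an edge of }T,\qquad
{}_zg_y\;{}_yg_x={}_zg_x\ \text{ if }{}_z\C_y\;{}_y\C_x\neq0.\]
\end{lem}

\begin{proof}
The relations of the second kind with $x=y$ or $y=z$ only say that each ${}_xg_x$ is trivial. The remaining ones are those of the $2$-cells: triangles if $x,y,z$ are pairwise distinct, and cells of the last type if $z=x\neq y$.
\end{proof}

\begin{defi}
A \textbf{cocycle} on $\C$ with values in a groupoid consists of objects $S_x$ for $x\in\C_0$ and arrows ${}_y\delta_x:S_x\to S_y$ for ${}_y\C_x\neq0$, such that
\[{}_z\delta_y\;{}_y\delta_x={}_z\delta_x\qquad\text{whenever }{}_z\C_y\;{}_y\C_x\neq0.\]
\end{defi}

\begin{pro}[Normal form]\label{normal}
For each cocycle $\delta$ there is a unique pair $(\varphi,a)$, formed by a group morphism $\varphi:G\to\Aut(S_{c_0})$ and arrows $a_x:S_{c_0}\to S_x$ with $a_{c_0}=1$, such that
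\begin{equation}\label{nf}
{}_y\delta_x=a_y\;\varphi({}_yg_x)\;a_x^{-1}\qquad\text{whenever }{}_y\C_x\neq0.
\end{equation}
\end{pro}

\begin{proof}
On an edge of $T$, equation (\ref{nf}) reads $a_y={}_y\delta_x\,a_x$. Since $T$ is a tree containing every vertex, these equations have exactly one solution with $a_{c_0}=1$. The elements $a_y^{-1}\,{}_y\delta_x\,a_x$ then satisfy the relations of Lemma \ref{presentation}, so they are the images of the ${}_yg_x$ under a unique group morphism.
\end{proof}

\section{\sf Universal covering and universal grading}

Let $S$ be a non-empty left $G$-set. We define a category $\C_S$ with objects $\C_0\times S$. For ${}_y\C_x\neq0$, the space of morphisms from $(x,s)$ to $(y,{}_yg_x\,s)$ is ${}_y\C_x$, and all other spaces are zero. Composition is that of $\C$, which makes sense because ${}_zg_y\,{}_yg_x={}_zg_x$ whenever a composite is non-zero. Each ${}_yg_x$ permutes $S$, so the projection $F_S:\C_S\to\C$ is a covering. We identify its fibre over $c_0$ with $S$.

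\begin{pro}\label{coverings}
\begin{enumerate}
\item Every covering of $\C$ is isomorphic to some $F_S$ through a morphism $(H,1)$.
\item If $(H,J):F_S\to F_{S'}$ is a morphism, then $H(x,s)=(x,\theta(s))$ for a $G$-map $\theta:S\to S'$. Each $G$-map arises from exactly one morphism of the form $(H,1)$.
\end{enumerate}
\end{pro}

\begin{proof}
1. Let $F:\D\to\C$ be a covering and $S_x=F^{-1}(x)$. Suppose that ${}_y\C_x\neq0$, so that this space has dimension one. By the first isomorphism in (\ref{cov}), for $p\in S_x$ there is exactly one $q\in S_y$ with ${}_q\D_p\neq0$, and $F$ identifies ${}_q\D_p$ with ${}_y\C_x$. Put ${}_y\delta_x(p)=q$. By the second isomorphism, ${}_y\delta_x:S_x\to S_y$ is bijective. If ${}_z\C_y\;{}_y\C_x\neq0$ and $r={}_z\delta_y(q)$, then ${}_r\D_q\;{}_q\D_p$ has non-zero image under $F$, hence $r={}_z\delta_x(p)$.

Thus $\delta$ is a cocycle with values in the groupoid of sets and bijections. Its normal form provides an action of $G$ on $S=S_{c_0}$ and bijections $a_x:S\to S_x$ with ${}_y\delta_x(a_x(s))=a_y({}_yg_x\,s)$. Sending $a_x(s)$ to $(x,s)$ and $f$ to $F(f)$ is then an isomorphism $\D\to\C_S$ over $\C$.

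2. As $J$ fixes the objects, we can write $H(x,s)=(x,\theta_x(s))$. The functor $F_{S'}H=JF_S$ is faithful, so $H$ is faithful. Applying $H$ to a non-zero morphism $(x,s)\to(y,{}_yg_x\,s)$ gives
\[\theta_y({}_yg_x\,s)={}_yg_x\,\theta_x(s).\]
The edges of $T$ show that all the $\theta_x$ are equal to one map $\theta$, which therefore commutes with the generators of $G$. Conversely, a $G$-map $\theta$ defines a functor by $H(x,s)=(x,\theta(s))$ and $H(f)=f$, and the latter formula is forced by $F_{S'}H=F_S$.
\end{proof}

\begin{thm}\label{main}
Let $G$ act on itself by left multiplication. Then $F_G$ is a universal covering with $\Aut_1F_G\cong G$, and the action of $G$ on the fibres is an isomorphism
\[\pi_1(CW(\C),c_0)\longrightarrow\pi_1(\C,c_0).\]
\end{thm}

\begin{proof}
By Proposition \ref{coverings} we need only consider coverings of the form $F_S$, and morphisms $(H,1)$ between them are the same as $G$-maps.

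In $\C_G$, lifting $t_x$ joins $(c_0,s)$ to $(x,s)$. Hence $(c_0,s)$ is joined to $(c_0,{}_yg_x\,s)$ for each generator ${}_yg_x$, and $\C_G$ is connected. The $G$-maps $G\to G$ are the right multiplications, so $F_G$ is Galois with group $G$. It is universal because, for $r\in G$ and $s\in S$, exactly one $G$-map $G\to S$ sends $r$ to $s$.

Every morphism $(H,J)$ induces a $G$-map on the fibres over $c_0$. The action on the fibres is therefore a group morphism $G\to\Aut\Phi$, and it is injective since $G$ acts faithfully on itself. Let $\sigma\in\Aut\Phi$, with components $\sigma_S:S\to S$, and put $g=\sigma_G(1)$. If $F_S$ is Galois and $s\in S$, naturality with respect to the $G$-map $G\to S$, $r\mapsto rs$, gives $\sigma_S(s)=gs$. So $\sigma$ is the action of $g$.
\end{proof}

Next we turn to gradings, which are precisely the cocycles with values in a group. Let $U$ be the grading by $G$ in which ${}_y\C_x$ has degree ${}_yg_x$. It is connected, since the $t_x$ have degree $1$ and the degrees of the closed walks $t_y^{-1}\,{}_ye_x\,t_x$ generate $G$. Cancelling consecutive tree paths shows that $\deg_Uw=[w]$ for every closed walk $w$ at $c_0$.

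A set of \textbf{connector walks} $u$ is a choice of walks $u_x$ from $c_0$ to each $x$, with $u_{c_0}$ the identity. The grading $Z_u$ of \cite{CRS3} gives degree $[u_y^{-1}\,f\,u_x]$ to a non-zero $f\in{}_y\C_x$. It is the conjugate of $U$ by $(\deg_Uu_x)$, hence it is a connected grading. The next result says that $U$, up to conjugation, is the \textbf{universal grading}.

\begin{thm}\label{grading}
Let $X$ be a connected grading, and choose connector walks $u$ of $X$-degree $1$. Then $X$ is a quotient of $Z_u$ through a unique group morphism.
\end{thm}

\begin{proof}
Let $(\varphi,a)$ be the normal form of $X$. Multiplying (\ref{nf}) along a closed walk $w$ at $c_0$ gives $\deg_Xw=\varphi([w])$. So $\varphi$ is surjective, and $w=u_y^{-1}\,f\,u_x$ gives $\deg_Xf=\varphi(\deg_{Z_u}f)$. Uniqueness holds since the degrees of the connected grading $Z_u$ generate $G$.
\end{proof}

\begin{rem}
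Although we have not needed it, the map $(x,s)\mapsto(x,s^{-1})$ identifies $\C_G$ with the smash product $\C\#U$, which is the universal covering described in \cite{CRS3}.
\end{rem}

\begin{exa}
Suppose that $\C$ is complete, that is, all spaces of morphisms and all composites of non-zero morphisms are non-zero. Take for $T$ the edges starting at $c_0$. The relation ${}_yg_x\;{}_xg_{c_0}={}_yg_{c_0}$ becomes ${}_yg_x=1$, and we recover $\pi_1(\C,c_0)=1$, as in \cite{CRS2,CRS3}.
\end{exa}

\section{\sf Hurewicz isomorphism}

A \textbf{derivation} $d$ of $\C$ is a family of linear endomorphisms of the spaces ${}_y\C_x$ such that $d(f'f)=d(f')f+f'd(f)$. It is \textbf{inner} if there are $a_x\in{}_x\C_x$ with $d(f)=a_yf-fa_x$ for all $f\in{}_y\C_x$. The \textbf{first Hochschild-Mitchell cohomology} $\HH^1(\C)$ is the space of derivations modulo the inner ones.

\begin{defi}
The \textbf{Hurewicz morphism} of the universal grading is the linear map
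\[h:\Hom(G,k^+)\longrightarrow\HH^1(\C)\]
sending $\chi$ to the class of the derivation $f\mapsto\chi(\deg_Uf)\,f$.
\end{defi}

Conjugating $U$ by $(b_x)$ changes this derivation by the inner one attached to $(-\chi(b_x))$. Consequently every grading $Z_u$ gives the same map $h$.

\begin{thm}\label{hurewicz}
The Hurewicz morphism $h$ is an isomorphism.
\end{thm}

\begin{proof}
A linear endomorphism of a non-zero ${}_y\C_x$ is a scalar ${}_y\lambda_x$. For a family of such scalars the Leibniz rule reads $({}_z\lambda_x-{}_z\lambda_y-{}_y\lambda_x)f'f=0$ when $f'f\neq0$, and it is automatic when $f'f=0$. So derivations are exactly the cocycles with values in $k^+$. The inner ones are the cocycles $a_y-a_x$ with $a_x\in k$, and subtracting a constant we may require $a_{c_0}=0$. By Proposition \ref{normal}, every derivation can be written as
\[{}_y\lambda_x=\chi({}_yg_x)+a_y-a_x\]
for a unique $\chi\in\Hom(G,k^+)$ and a unique family $a$ with $a_{c_0}=0$. Existence says that $h$ is surjective, and uniqueness that it is injective.
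\end{proof}

\end{document}
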